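\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\overline{B}}
\newcommand{\dist}{\mathrm{dist}}

\title[The spectral gap of planar Dirac operators]{Optimal bounds for the spectral gap of planar Dirac operators: inradius, topology and analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral gap of the Dirac operator with infinite mass boundary condition, on any smooth planar open set, is comparable to the reciprocal of an inradius defined through analytic capacity. For a set with $k$ complementary components, inradius $r$ and Cheeger constant $h$, we deduce lower bounds of order $1/(\sqrt{k}\,r)$ and $h/\sqrt{1+\log k}$. The dependence on $k$ is optimal in both. The first bound is a relativistic counterpart of the inequalities of Makai--Hayman and Croke--Osserman--Taylor.
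\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Goal of the paper}
We identify $\mathbb{R}^2$ with $\C$ and write $\partial=(\partial_1-i\,\partial_2)/2$ and $\dbar=(\partial_1+i\,\partial_2)/2$. Let $\Omega\subseteq\C$ be a non-empty smooth open set, possibly unbounded, and let $\nu$ be its outer unit normal, seen as a complex number. The Dirac operator with {\it infinite mass boundary condition} acts on $u=(u_1,u_2):\Omega\to\C^2$ by
\[
Du=\big(-2\,i\,\partial u_2,\ -2\,i\,\dbar u_1\big),\qquad u_2=i\,\nu\,u_1\ \mbox{ on }\partial\Omega.
\]
It was introduced by Berry and Mondragon \cite{BM} and is a standard model for electrons confined to a piece of graphene. Let $\cD(\Omega)$ be the space of those $u\in H^1(\Omega;\C^2)$ which have bounded support and satisfy the boundary condition. On this space $D$ is essentially self-adjoint (see Appendix \ref{app:A}), and we call $D_\Omega$ its closure. We study the {\it spectral gap}
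\[
E(\Omega):=\dist\big(0,\mathrm{spec}(D_\Omega)\big)=\inf_{u\in\cD(\Omega)\setminus\{0\}}\frac{\|Du\|_{L^2(\Omega)}}{\|u\|_{L^2(\Omega)}}.
\]
The {\it inradius} $r_\Omega$ is the supremum of the radii of the disks contained in $\Omega$. A connected open set is {\it multiply connected of order $k$} when its complement in the Riemann sphere has $k$ components. We address two questions.
\begin{itemize}
\item[(Q1)] Can $E(\Omega)$ be bounded from below using only $r_\Omega$ and $k$?
\item[(Q2)] Which geometric quantity determines $E(\Omega)$, up to universal constants?
\end{itemize}
To our knowledge both were open, the first one already for $k=1$.

\subsection{The Laplacian and the Dirac operator}
For the bottom $\lambda_1(\Omega)$ of the spectrum of the Dirichlet-Laplacian, the answers are classical. Makai \cite{Mak} and Hayman \cite{Ha} proved that $\lambda_1(\Omega)\ge c/r_\Omega^2$ when $k=1$. Following work of Osserman \cite{Os}, the optimal form
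\begin{equation}\label{COT}
\lambda_1(\Omega)\ge \frac{c}{k\,r_\Omega^2}
\end{equation}
was obtained by Taylor \cite{Ta} and Croke \cite{Cr}. Maz'ya and Shubin \cite{MS} answered the second question: $\lambda_1(\Omega)^{-1/2}$ is comparable to the largest radius of a ball in which the complement of $\Omega$ has small harmonic capacity.

Bianchi and Brasco \cite{BB} gave Taylor's argument a variational form and carried it over to the fractional Laplacian. Their paper is the starting point of ours. Later developments concern the $p$-Laplacian \cite{BoB}, fractional capacitary inradii \cite{BT} and the clamped plate \cite{BBB}.

None of this bounds $E(\Omega)$ from below. Testing with compactly supported spinors gives $E(\Omega)^2\le\lambda_1(\Omega)$, which goes in the wrong direction. The boundary condition also prevents extension by zero, so even monotonicity with respect to inclusion is not at our disposal.

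The general lower bounds for $E(\Omega)$ that we know of involve the area. Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV2} proved $E(\Omega)^2\ge 2\,\pi/|\Omega|$ for bounded simply connected sets, see also \cite{Ra}. The corresponding Faber--Krahn conjecture \cite{ABLO} is the subject of the recent preprint \cite{AQ}. Such estimates degenerate on long or unbounded sets. There, results are available for particular shapes, such as rectangles \cite{BK} and waveguides \cite{BBKO}. The inradius enters the {\it upper} bounds of \cite{LO,ABLO}.

\subsection{Main results}
The capacity which governs $E(\Omega)$ turns out to be the analytic one. Given a compact set $K\subset\C$, we call $f$ {\it admissible for $K$} if it is holomorphic on $\C\setminus K$, with $|f|\le1$ and $f(\infty)=0$. The {\it analytic capacity} of $K$ is
\[
\gamma(K)=\sup\big\{|f'(\infty)|\,:\,f\mbox{ admissible for }K\big\},\qquad\mbox{where } f'(\infty)=\lim_{z\to\infty}z\,f(z).
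\]
A closed disk $\cB_r(a)$ has capacity $r$.

\begin{definition}
For $0<\theta<1$, the {\it analytic inradius} of $\Omega$ is
\[
R_\theta(\Omega)=\sup\Big\{r>0\,:\,\gamma\big(\cB_r(a)\setminus\Omega\big)\le\theta\,r\ \mbox{ for some }a\in\C\Big\}.
\]
\end{definition}

Throughout, $c$ and $C$ are positive universal constants, and $1/\infty=0$.

\begin{teo}[Main Theorem]\label{teo:main}
For every smooth open set $\Omega\subseteq\C$ and every $0<\theta<1$, we have
\[
\frac{c\,\theta}{R_\theta(\Omega)}\le E(\Omega)\le\frac{64}{(1-\theta)^{3/2}}\,\frac{1}{R_\theta(\Omega)}.
\]
In particular, $D_\Omega$ is invertible if and only if $R_\theta(\Omega)<+\infty$.
\end{teo}

This answers (Q2). The next result answers (Q1), and also compares $E(\Omega)$ with the {\it Cheeger constant}
\[
h(\Omega)=\inf_{F\in C^\infty_0(\Omega;\mathbb{R})\setminus\{0\}}\frac{\|\nabla F\|_{L^1(\Omega)}}{\|F\|_{L^1(\Omega)}}.
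\]

\begin{teo}[Topological constraints]\label{teo:top}
Let $\Omega\subseteq\C$ be a smooth open set, multiply connected of order $k\ge1$. Then
\begin{equation}\label{DCOT}
E(\Omega)\ge\frac{c}{\sqrt{k}\ r_\Omega}
\end{equation}
and
\begin{equation}\label{DCh}
\frac{c\,h(\Omega)}{\sqrt{1+\log k}}\le E(\Omega)\le C\,h(\Omega).
\end{equation}
The last upper bound holds for every smooth open set.
\end{teo}

Since $E^2\le\lambda_1$, the estimate \eqref{DCOT} implies \eqref{COT} for smooth sets.

\begin{teo}[Optimality]\label{teo:opt}
For every $k\ge1$ there are bounded smooth sets $\Omega_k$ and $\Theta_k$, multiply connected of order $k$, such that:
\begin{enumerate}
\item $\sqrt{k}\ r_{\Omega_k}\,E(\Omega_k)\le C$;
\item $\sqrt{1+\log k}\ E(\Theta_k)\le C\,h(\Theta_k)$.
\end{enumerate}
Thus, unlike the Dirichlet-Laplacian \cite{Ch}, the operator $D_\Omega$ obeys no Cheeger inequality independent of the topology.
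\end{teo}

We record three further consequences.

\begin{cor}\label{cor:main}
The following facts hold.
\begin{enumerate}
\item Let $\Omega'$ and $\Omega$ be smooth open sets, and let $\Phi$ be an $L$-bi-Lipschitz homeomorphism of $\C$ with $\Phi(\Omega')\subseteq\Omega$. Then $E(\Omega)\le C_L\,E(\Omega')$, where $C_L$ depends only on $L$. In particular, $E$ is monotone with respect to inclusion, up to a universal factor.
\item Let $K\subseteq\cB_{\ell/4}(0)$ be the closure of a non-empty smooth open set. Then
\[
c\,\frac{\gamma(K)}{\ell^2}\le E\big(\C\setminus(K+\ell\,\mathbb{Z}^2)\big)\le C\,\frac{\gamma(K)}{\ell^2}.
\]
\item Fix $0<\theta<1$ and a smooth open set $\Omega$. Then $D_\Omega$ has compact resolvent if and only if for every $r>0$ there is $T>0$ such that $\gamma(\cB_r(a)\setminus\Omega)>\theta\,r$ whenever $|a|>T$.
\end{enumerate}
\end{cor}

If $K$ is connected, $\gamma(K)$ is comparable to its diameter. Point (2) is then the scaling law predicted in \cite{Pe} for the gap of {\it graphene antidot lattices}, here for holes of any shape. A model with a finite and suitably small mass was treated in \cite{BCS}. Point (3) is a Dirac version of the criterion of Molchanov and Maz'ya--Shubin \cite{MS2}.

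We do not determine the best constants, and our method is confined to two dimensions.

\subsection{Comments on the proofs}
The scheme of \cite{Ta,BB} is to tile the plane by squares, to bound the spectrum by the capacity of the complement in each square, and to extract this capacity from the topology. We keep the scheme, but each step needs a change.
\begin{enumerate}
\item The relevant energy controls only $\dbar f$ and the trace of $f$. No Poincar\'e inequality of this kind holds on a single square, as one sees by taking $f=z^n$ on a square with a small central hole. Following Cheeger's idea \cite{Ch}, we pass to $F=f^2$ and reduce matters to the constant
\begin{equation}\label{defh}
\hh(\Omega):=\inf_{F\in C^\infty_0(\Omega;\C)\setminus\{0\}}\frac{2\,\|\dbar F\|_{L^1(\Omega)}}{\|F\|_{L^1(\Omega)}}\le h(\Omega).
\end{equation}
We show that $\hh(\Omega)\le 4\,E(\Omega)$. This removes the boundary from the problem, however long or curved it may be.
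\item The tiling is then applied to the dual problem, which is to solve $\dbar b=g$ in $\Omega$ with $b$ bounded. We solve it square by square, and make the pieces summable by Vitushkin's device of matching two Laurent coefficients \cite{Vi}. Analytic capacity enters here. The $L^2$ theory of the same equation is governed instead by logarithmic capacity \cite{GLR}.
\item In \cite{BB}, capacity is bounded from below by the length of one projection. This fails for $\gamma$, and the failure is the source of Theorem \ref{teo:opt}(2). We use the count of cells inside the proof of Taylor's fatness lemma, and add up one extremal function for each cell.
\item The upper bound comes from a trial function built on the Garabedian kernel \cite{Ga}. The energy we test is the one in the variational principle of \cite{ABLO}.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:2} recalls what we need on analytic capacity and gives our version of the fatness lemma. Section \ref{sec:3} reduces the study of $E(\Omega)$ to scalar inequalities, which are estimated in Section \ref{sec:4}. The three theorems are proved in Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}. An appendix deals with self-adjointness.

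\section{Preliminaries}\label{sec:2}

\subsection{Notation}
An open set is {\it smooth} if it has the form $\Omega=\{\varrho<0\}$, for a bounded $\varrho\in C^\infty(\C;\mathbb{R})$ whose gradient does not vanish on $\{\varrho=0\}$. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$, and $H^1_b(\Omega)$ for the complex $H^1$ functions with bounded support. We abbreviate $B_r(0)$ to $B_r$. A {\it grid of size $\ell$} is the family of closed squares determined by a square lattice of side $\ell$. The center of a square $Q$ is $a_Q$. For a bounded function $g$ with compact support, we set
\[
\mathcal{T}g(z)=\frac1\pi\int_\C\frac{g(\zeta)}{z-\zeta}\,dA(\zeta),\qquad\mbox{so that }\ \dbar\,\mathcal{T}g=g .
\]

\subsection{Analytic capacity}
We refer to \cite{To3} for background. The function $\gamma$ is monotone, invariant under isometries and homogeneous of degree one. By normal families there is an admissible $f$ with $f'(\infty)=\gamma(K)$, which we call {\it extremal}. We use three classical facts.
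\begin{itemize}
\item[(A1)] If $K$ is a continuum, then $\gamma(K)\ge\mathrm{diam}(K)/4$.
\item[(A2)] If $f$ is admissible for $K$ and $z\notin K$, then $|f(z)|\le\gamma(K)/\dist(z,K)$.
\item[(A3)] Let $K$ be the closure of a bounded smooth open set. There is a function $G$, holomorphic on $\C\setminus K$ and smooth up to $\partial K$, which vanishes on the bounded components of $\C\setminus K$ and satisfies
\[
G(\infty)=1,\qquad\int_{\partial K}|G|^2\,d\mathcal{H}^1=2\,\pi\,\gamma(K).
\]
\end{itemize}
For (A2), we can assume $|f|<1$. With $d=\dist(z,K)$, the maximum principle shows that
\[
\zeta\mapsto\frac{d}{\zeta-z}\,\frac{f(\zeta)-f(z)}{1-\overline{f(z)}\,f(\zeta)}
\]
is admissible, and its derivative at infinity is $-d\,f(z)$.

Fact (A3) is due to Garabedian \cite{Ga}. To obtain it in this form, take $z_0$ interior to $K$ and map the unbounded component of $\C\setminus K$, together with $\infty$, onto a bounded smooth domain by $w=1/(z-z_0)$. Let $S$ and $L$ be the Szeg\H{o} and Garabedian kernels of this domain. Then $L(\cdot,0)$ is smooth up to the boundary, and its only pole is a simple one at $0$, with residue $1/(2\pi)$. Moreover, the integral of $|L(\cdot,0)|^2$ over the boundary equals $S(0,0)=\gamma(K)/(2\pi)$, see \cite{Be}. Thus we can take $G=2\,\pi\,w\,L(w,0)$. If $K$ is empty we take $G\equiv1$.

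The following deeper results are not needed for Theorem \ref{teo:main} or for \eqref{DCOT}.
\begin{itemize}
\item[(B1)] (Melnikov \cite{Me}) Let $\mu\ne0$ be a positive measure on a compact set $K$, with $\mu(\cB_t(z))\le t$ for all $z$ and $t$. Then
\[
\gamma(K)\ge \frac{c\,\mu(K)^{3/2}}{\big(\mu(K)+\mathrm{curv}(\mu)\big)^{1/2}},\qquad \mathrm{curv}(\mu)=\iiint\frac{d\mu(x)\,d\mu(y)\,d\mu(z)}{R(x,y,z)^2},
\]
where $R(x,y,z)$ is the radius of the circle through $x,y,z$.
\item[(B2)] (Tolsa \cite{To1}) For every finite family of compact sets, $\gamma(\bigcup_j K_j)\le C\sum_j\gamma(K_j)$.
\item[(B3)] (Tolsa \cite{To2}) If $\Phi$ is an $L$-bi-Lipschitz homeomorphism of $\C$, then $\gamma(\Phi(K))\le A_L\,\gamma(K)$, with $A_L\ge1$ depending only on $L$.
\item[(B4)] (Mateu, Tolsa and Verdera \cite{MTV}) Let $\mathcal{C}_n\subset[0,1]^2$ be the $n$-th generation of the four-corner Cantor set, made of $4^n$ squares of side $4^{-n}$. Then $\gamma(\mathcal{C}_n)\le C/\sqrt n$.
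\end{itemize}

\subsection{Fatness of the complement}
Let $\Gamma$ be a continuum in the Riemann sphere which contains $x\in\C$ and is not contained in $B_t(x)$. By the boundary bumping theorem, the component of $x$ in $\Gamma\cap\cB_t(x)$ meets $\partial B_t(x)$. Hence (A1) gives
\begin{equation}\label{bump}
\gamma\big(\Gamma\cap\cB_t(x)\big)\ge t/4.
\end{equation}
The next statement is Taylor's counting argument, as presented in \cite[Lemma 2.1]{BB}.

\begin{lemma}\label{lm:fat}
Let $\Omega$ be multiply connected of order $k$, with $r_\Omega=1$, and let $\delta=\lfloor\sqrt k\rfloor+1$. Divide a square of side $10\,\delta$ into $4\,\delta^2$ closed cells of side $5$. Then at least $3\,\delta^2$ cells $Q$ satisfy $\gamma(Q\setminus\Omega)\ge1/4$.
\end{lemma}
\begin{proof}
For each cell pick $x_Q\in B_{3/2}(a_Q)\setminus\Omega$, so that $\cB_1(x_Q)$ lies in the interior of $Q$. Let $\Gamma_Q$ be the component of $x_Q$ in the complement of $\Omega$ in the sphere. The cells with $\Gamma_Q\subset B_1(x_Q)$ have distinct $\Gamma_Q$, so there are at most $k\le\delta^2$ of them. To all the others we apply \eqref{bump}.
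\end{proof}

\section{Some facts about the Dirac operator}\label{sec:3}

In this section $\Omega$ is smooth. Let $u\in\cD(\Omega)$ and $f\in H^1_b(\Omega)$. On the boundary we have $-i\,\overline\nu\,u_2=u_1$, thus the Divergence Theorem gives
\begin{equation}\label{green}
\int_\Omega (Du)_1\,\overline f\,dA=\int_\Omega u_2\,\overline{(-2\,i\,\dbar f)}\,dA+\int_{\partial\Omega}u_1\,\overline f\,d\mathcal{H}^1 .
\end{equation}
The choice $f=u_1$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{trace}
\|u_1\|_\partial^2=\|u_2\|_\partial^2\le\|u\|\,\|Du\| .
\end{equation}
Note that no geometric constant appears in \eqref{trace}.

\begin{prop}[A Cheeger-type inequality]\label{prop:cheeger}
Let $Z\subset\C$ be closed, and let $u\in\cD(\Omega)\setminus\{0\}$ have support disjoint from $Z$. Then
\[
\hh(\Omega\setminus Z)\,\|u\|\le4\,\|Du\|.
\]
In particular, taking $Z=\emptyset$, we get $\hh(\Omega)\le4\,E(\Omega)$.
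\end{prop}
\begin{proof}
We claim that every $f\in H^1_b(\Omega)$ with support disjoint from $Z$ satisfies
\begin{equation}\label{scalar}
\hh(\Omega\setminus Z)\,\|f\|^2\le4\,\|f\|\,\|\dbar f\|+\|f\|_\partial^2 .
\end{equation}
By density, we can suppose that $f$ is smooth up to the boundary. Let $\eta$ be a smooth non-decreasing function, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,+\infty)$. Set $\eta_\varepsilon=\eta(\dist(\cdot,\partial\Omega)/\varepsilon)$. For small $\varepsilon$, the function $\eta_\varepsilon\,f^2$ belongs to $C^\infty_0(\Omega\setminus Z)$. Since $2\,|\dbar\eta_\varepsilon|=|\nabla\eta_\varepsilon|$, the definition \eqref{defh} gives
\[
\hh(\Omega\setminus Z)\int_\Omega\eta_\varepsilon\,|f|^2\,dA\le4\int_\Omega|f|\,|\dbar f|\,dA+\int_\Omega|\nabla\eta_\varepsilon|\,|f|^2\,dA .
\]
The last integral tends to $\|f\|_\partial^2$ as $\varepsilon\to0$. This proves the claim.

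We apply \eqref{scalar} to $u_1$ and to $\overline{u_2}$, add the results and use \eqref{trace}. We obtain
\[
\hh(\Omega\setminus Z)\,\|u\|^2\le2\,\|u_1\|\,\|(Du)_2\|+2\,\|u_2\|\,\|(Du)_1\|+2\,\|u\|\,\|Du\|\le4\,\|u\|\,\|Du\|. \qedhere
\]
\end{proof}

The converse estimate is a non-sharp form of one half of the variational principle in \cite{ABLO}. We prove it directly, since we need it for arbitrary smooth sets.

\begin{prop}\label{prop:test}
For every $f\in H^1_b(\Omega)$ with $\|f\|=1$, we have $E(\Omega)\le4\,\|\dbar f\|+\|f\|_\partial^2$.
\end{prop}
\begin{proof}
We can assume $E:=E(\Omega)>0$. Then $D_\Omega$ is onto, so there are $u^j\in\cD(\Omega)$ with $Du^j\to(f,0)$ in $L^2$. By the definition of $E$ and by \eqref{trace},
\[
\|u^j\|\le\frac{\|Du^j\|}{E},\qquad\|u^j_1\|_\partial\le\frac{\|Du^j\|}{\sqrt E}.
\]
Passing to the limit in \eqref{green}, we get $E\le2\,\|\dbar f\|+\sqrt E\,\|f\|_\partial$. The last term is at most $(E+\|f\|_\partial^2)/2$, and the conclusion follows.
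\end{proof}

\section{Estimates by analytic capacity}\label{sec:4}

\subsection{A Maz'ya-type Poincar\'e inequality}
The first lemma is a version of Vitushkin's construction \cite{Vi}.

\begin{lemma}\label{lm:vit}
Let $\Sigma\subseteq\C$ be closed and let $g$ be a bounded measurable function with compact support. Fix a grid of size $\ell$, and let $\mathcal{G}$ be the family of its squares which meet the support of $g$. Assume that
\[
K_Q:=\Sigma\cap\cB_{4\ell}(a_Q)\quad\mbox{ satisfies }\quad\gamma(K_Q)\ge\frac{\ell}{50},\qquad\mbox{for every }Q\in\mathcal{G}.
\]
Then there is a function $w$, holomorphic outside $\Sigma'=\bigcup_{Q\in\mathcal{G}}K_Q$, such that
\[
|\mathcal{T}g-w|\le C\,\ell\,\|g\|_{L^\infty}\ \mbox{ on }\C\setminus\Sigma',\qquad \mathcal{T}g-w=O(|z|^{-3})\ \mbox{ at infinity}.
\]
\end{lemma}
\begin{proof}
By scaling, let $\ell=1$ and $\|g\|_{L^\infty}=1$. Fix $Q\in\mathcal{G}$. The function $v_Q=\mathcal{T}(g\,1_Q)$ is holomorphic outside $Q$ and vanishes at infinity. Comparing $Q$ with a disk of equal area, we get $|v_Q|\le2$ everywhere.

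Let $f$ be extremal for $K_Q$ and set $\zeta=(z-a_Q)/4$. For $|\zeta|>1$ we can write
\[
v_Q=\frac{v_1}{\zeta}+\frac{v_2}{\zeta^2}+\dots,\qquad f=\frac{f_1}{\zeta}+\frac{f_2}{\zeta^2}+\dots
\]
Here $f_1=\gamma(K_Q)/4\ge1/200$, while Cauchy's estimates give $|v_1|,|v_2|\le2$ and $|f_2|\le1$. We define
\[
w_Q=\alpha\,f+\beta\,f^2,\qquad\mbox{with }\ \alpha=\frac{v_1}{f_1},\quad\beta=\frac{v_2-\alpha\,f_2}{f_1^2}.
\]
Then $|v_Q-w_Q|\le C$ outside $K_Q$, and the coefficients of $\zeta^{-1}$ and $\zeta^{-2}$ in $v_Q-w_Q$ vanish. The maximum principle for $\zeta^3\,(v_Q-w_Q)$ on $\{|\zeta|>1\}$ yields
\[
|v_Q(z)-w_Q(z)|\le\frac{C}{(1+|z-a_Q|)^3},\qquad\mbox{for }z\notin K_Q.
\]
The sum of the right-hand sides over the whole grid is bounded by a universal constant. Since $\mathcal{T}g=\sum_{Q\in\mathcal{G}}v_Q$, the function $w=\sum_{Q\in\mathcal{G}}w_Q$ has the required properties.
\end{proof}

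The second lemma shows that capacities add up, as long as they lie in different cells and are not too numerous.

\begin{lemma}\label{lm:add}
Let $\Sigma\subseteq\C$ be closed, and let $P$ be a closed square divided into $n^2$ closed cells of side $\ell$. Suppose that $N$ of these cells satisfy $\gamma(\Sigma\cap Q)\ge\tau>0$. Then
\[
\gamma(\Sigma\cap P)\ge\frac{N\,\tau}{9+17\,n\,\tau/\ell}.
\]
\end{lemma}
\begin{proof}
For each of the $N$ cells, let $f_Q$ be an extremal function of $\Sigma\cap Q$ multiplied by $\tau/\gamma(\Sigma\cap Q)$. By (A2),
\[
f_Q'(\infty)=\tau,\qquad|f_Q(z)|\le\min\left\{1,\frac{\tau}{\dist(z,Q)}\right\}.
\]
Fix $z\notin\Sigma\cap P$. Extend the cells to a grid, and arrange its squares in concentric layers around a square containing $z$. For $m\ge1$, the $m$-th layer has $8\,m$ squares, each at distance at least $(m-1)\,\ell$ from $z$.

The central square and the first layer contribute at most $9$ to $\sum_Q|f_Q(z)|$. Each layer with $2\le m\le n$ contributes at most $16\,\tau/\ell$. The remaining cells are at most $n^2$, and each contributes at most $\tau/(n\,\ell)$. Hence $\sum_Qf_Q$ is bounded by $9+17\,n\,\tau/\ell$, while its derivative at infinity is $N\,\tau$.
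\end{proof}

We can now prove the counterpart of \cite[Proposition 4.3]{BB}. In contrast with that result, it involves all the squares at once.

\begin{prop}\label{prop:mazya}
Let $\Omega\subseteq\C$ be any non-empty open set. Suppose that $\gamma(Q\setminus\Omega)\ge\tau>0$ for every square $Q$ of a grid of size $\ell$. Then
\[
\hh(\Omega)\ge c\,\frac{\tau}{\ell^2}.
\]
\end{prop}
\begin{proof}
Necessarily $\tau\le\ell$. Let $n=\lceil\ell/\tau\rceil$, so that $\ell\le n\,\tau\le2\,\ell$, and group the squares into a grid of size $n\,\ell$. By Lemma \ref{lm:add}, every square $P$ of the new grid satisfies
\[
\gamma(P\setminus\Omega)\ge\frac{n^2\,\tau}{43}\ge\frac{n\,\ell}{43}.
\]
Take $F\in C^\infty_0(\Omega;\C)$. Let $g=\overline F/|F|$ where $F\ne0$, and $g=0$ elsewhere. We apply Lemma \ref{lm:vit} on the new grid, with $\Sigma=\C\setminus\Omega$. The function $b=\mathcal{T}g-w$ satisfies $|b|\le C\,n\,\ell$ in $\Omega$, and $\dbar b=g$ there in the sense of distributions. Therefore
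\[
\int_\Omega|F|\,dA=\int_\Omega g\,F\,dA=-\int_\Omega b\ \dbar F\,dA\le C\,n\,\ell\int_\Omega|\dbar F|\,dA .
\]
We conclude by observing that $n\,\ell\le2\,\ell^2/\tau$.
\end{proof}

\subsection{A trial function}

\begin{prop}\label{prop:trial}
Let $\Omega$ be smooth and let $0<\theta<1$. Suppose that $\gamma(\cB_r(a)\setminus\Omega)\le\theta\,r$. Then there is $f\in H^1_b(\Omega)$, supported in $B_r(a)$, such that
\[
\|f\|=1\qquad\mbox{and}\qquad4\,\|\dbar f\|+\|f\|_\partial^2\le\frac{64}{(1-\theta)^{3/2}\,r}.
\]
\end{prop}
\begin{proof}
We can suppose $a=0$ and $r=1$. Set $\rho=(1+\theta)/2$ and $\rho'=(3+\theta)/4$. By Lemma \ref{lm:trunc}, there is a set $K\subset B_1\setminus\Omega$ which is the closure of a smooth open set and satisfies $K\cap B_{\rho'}=B_{\rho'}\setminus\Omega$. Let $G$ be given by (A3). Since $\gamma(K)\le\theta$, we have
\begin{equation}\label{G0}
\int_{\partial K}|G|^2\,d\mathcal{H}^1\le2\,\pi\,\theta .
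\end{equation}

We first bound the mass of $G$ from above. Cauchy's formula for $G^2$ gives
\[
|G(z)|^2\le1+\frac1{2\,\pi}\int_{\partial K}\frac{|G(\zeta)|^2}{|\zeta-z|}\,d\mathcal{H}^1(\zeta),\qquad\mbox{for }z\notin K.
\]
The integral of $z\mapsto|\zeta-z|^{-1}$ over $B_1$ is at most $2\,\pi$, hence
\begin{equation}\label{G1}
\int_{B_1\setminus K}|G|^2\,dA\le\pi+2\,\pi\,\theta\le3\,\pi .
\end{equation}

For a bound from below, let $\varphi(z)=\overline z/\rho$ in $B_\rho$ and $\varphi(z)=\rho/z$ elsewhere. This function is Lipschitz, with $|\varphi|\le1$ and $\dbar\varphi=1_{B_\rho}/\rho$. We apply the Divergence Theorem to $\varphi\,G^2$ on $B_2\setminus K$. Since $G^2$ has mean value $1$ on $\partial B_2$, we get
\[
\frac2\rho\int_{B_\rho\setminus K}G^2\,dA=2\,\pi\,\rho+\int_{\partial K}\nu\,\varphi\,G^2\,d\mathcal{H}^1,
\]
where $\nu$ is the unit normal pointing into $K$. By \eqref{G0}, it follows that
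\begin{equation}\label{G2}
\int_{B_\rho\setminus K}|G|^2\,dA\ge\pi\,\rho\,(\rho-\theta)\ge\frac\pi4\,(1-\theta).
\end{equation}

Finally, take $\eta\in C^\infty_0(B_{\rho'})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le8/(1-\theta)$. Then $\eta\,G\in H^1_b(\Omega)$ and $2\,|\dbar(\eta\,G)|=|\nabla\eta|\,|G|$. By \eqref{G0}, \eqref{G1} and \eqref{G2}, the function $f=\eta\,G/\|\eta\,G\|$ satisfies
\[
4\,\|\dbar f\|+\|f\|_\partial^2\le\frac{32\,\sqrt3}{(1-\theta)^{3/2}}+\frac{8}{1-\theta}\le\frac{64}{(1-\theta)^{3/2}}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{teo:main} and of Corollary \ref{cor:main}}\label{sec:5}

\subsection{Proof of Theorem \ref{teo:main}}
The upper bound follows from Propositions \ref{prop:test} and \ref{prop:trial}, by taking the supremum over the radii $r$ allowed in the definition of $R_\theta(\Omega)$.

For the lower bound, we can assume $R_\theta(\Omega)<+\infty$. Let $r>R_\theta(\Omega)$. A closed square $Q$ of side $2\,r$ contains a closed disk of radius $r$, thus $\gamma(Q\setminus\Omega)\ge\theta\,r$. We apply Propositions \ref{prop:cheeger} and \ref{prop:mazya}, and let $r$ decrease to $R_\theta(\Omega)$. This gives
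\begin{equation}\label{chain}
4\,E(\Omega)\ge\hh(\Omega)\ge\frac{c\,\theta}{R_\theta(\Omega)},
\end{equation}
as desired.

\subsection{Proof of Corollary \ref{cor:main}}
{\it Point (1).} Let $\theta=1/(2\,L\,A_L)$, with $A_L$ as in (B3). We have
\[
\cB_{r/L}(\Phi(a))\setminus\Omega\subseteq\Phi\big(\cB_r(a)\setminus\Omega'\big).
\]
Thus (B3) gives $R_{1/2}(\Omega)\ge R_\theta(\Omega')/L$, and Theorem \ref{teo:main} concludes the proof.

\smallskip\noindent
{\it Point (2).} Set $\Omega=\C\setminus(K+\ell\,\mathbb{Z}^2)$. The lower bound follows from Propositions \ref{prop:cheeger} and \ref{prop:mazya}, using the grid with centers in $\ell\,\mathbb{Z}^2$.

For the upper bound, let $r=\varepsilon\,\ell^2/\gamma(K)$. If $r\ge\ell$, the disk $\cB_r$ meets at most $C\,r^2/\ell^2$ copies of $K$. By (B2) we get $\gamma(\cB_r\setminus\Omega)\le C\,\varepsilon\,r\le r/2$, for a small universal $\varepsilon$. If $r<\ell$, we use that $R_{1/2}(\Omega)\ge r_\Omega\ge\ell/4$. In both cases $R_{1/2}(\Omega)\ge r/4$, and Theorem \ref{teo:main} applies.

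\smallskip\noindent
{\it Point (3).} Assume that the condition holds. Fix $r$, take the corresponding $T$ and set $Z=\cB_{T+r}$. Every closed disk of radius $r$ meets the complement of $\Omega\setminus Z$ in a set of capacity at least $\theta\,r$. Let $\psi\in C^\infty_0(\C)$ be equal to $1$ near $Z$, with $0\le\psi\le1$ and $|\nabla\psi|\le1$. Propositions \ref{prop:cheeger} and \ref{prop:mazya} give
\[
\|(1-\psi)\,u\|\le C\,\frac r\theta\,\big(\|Du\|+\|u\|\big),\qquad\mbox{for every }u\in\cD(\Omega).
\]
By Lemma \ref{lm:sa}, the map $u\mapsto\psi\,u$ is compact from the domain of $D_\Omega$ to $L^2$. Since $r$ is arbitrary, the embedding of this domain into $L^2$ is a norm limit of compact maps, hence it is compact.

Assume now that the condition fails for some $r$. Proposition \ref{prop:trial} provides functions $f_j$ with $\|f_j\|=1$, whose supports escape to infinity, and such that $\|\dbar f_j\|+\|f_j\|_\partial$ is bounded. If the resolvent were compact, $(D_\Omega-i)^{-1}(f_j,0)$ would tend to $0$ in $L^2$. By approximation in the graph norm, we would find $u^j\in\cD(\Omega)$ with
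\[
\|u^j\|\to0\qquad\mbox{and}\qquad\|Du^j-(f_j,0)\|\to0 .
\]
By \eqref{trace}, also $\|u^j_1\|_\partial\to0$. The left-hand side of \eqref{green} would then tend to $1$ and the right-hand side to $0$, a contradiction.

\section{Proof of Theorem \ref{teo:top}}\label{sec:6}

\subsection{The bound by the inradius}
If $r_\Omega=+\infty$ there is nothing to prove, so by scaling we assume $r_\Omega=1$. Let $\delta=\lfloor\sqrt k\rfloor+1$ and let $P$ be a closed square of side $10\,\delta$. By Lemma \ref{lm:fat}, we can use Lemma \ref{lm:add} with $n=2\,\delta$, $\ell=5$, $\tau=1/4$ and $N=3\,\delta^2$. This yields
\[
\gamma(P\setminus\Omega)\ge\frac{3\,\delta^2/4}{9+17\,\delta/10}\ge\frac\delta{15}.
\]
Propositions \ref{prop:cheeger} and \ref{prop:mazya} give $E(\Omega)\ge c/\delta$. Since $\delta\le2\,\sqrt k$, we obtain \eqref{DCOT}.

\subsection{The bounds by the Cheeger constant}
For any smooth $\Omega$, Theorem \ref{teo:main}, \eqref{chain} and \eqref{defh} give
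\[
E(\Omega)\le\frac{C}{R_{1/2}(\Omega)}\le C\,\hh(\Omega)\le C\,h(\Omega).
\]
For the lower bound in \eqref{DCh}, we can suppose $h(\Omega)>0$ and rescale so that $h(\Omega)=5$. By Propositions \ref{prop:cheeger} and \ref{prop:mazya}, it is enough to show that
\begin{equation}\label{goal}
\gamma\big(\cB_3(a)\setminus\Omega\big)\ge\frac{c}{\sqrt{1+\log k}},\qquad\mbox{for every }a\in\C.
\end{equation}
We take $a=0$ and set $\rho=1/(4\,k)$.

\smallskip\noindent
{\it Step 1: the complement has large content.} For a compact set $K$, let $M(K)$ be the infimum of the sums of the radii, over all finite covers of $K$ by open disks.

Suppose that $\cB_1\setminus\Omega$ has such a cover, with sum of radii at most $1/2$. Removing these disks from $\cB_1$, we get a compact subset of $\Omega$ with area at least $3\,\pi/4$ and perimeter at most $3\,\pi$. Mollifying its characteristic function gives $h(\Omega)\le4$, which is false. Thus $M(\cB_1\setminus\Omega)\ge1/2$.

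The complement of $\Omega$ in the sphere has at most $k$ bounded components of diameter smaller than $\rho$. We cover each of them by an open disk of radius $\rho$ and remove these disks from $\cB_1\setminus\Omega$. The resulting compact set $K_1$ has $M(K_1)\ge1/4$. By \eqref{bump}, it also satisfies
\begin{equation}\label{local}
\gamma\big(\cB_{\rho/3}(x)\setminus\Omega\big)\ge\frac{\rho}{12},\qquad\mbox{for every }x\in K_1 .
\end{equation}

\smallskip\noindent
{\it Step 2: a neighborhood of $K_1$ has large capacity.} Let $S=\{z:\dist(z,K_1)\le\rho\}$. The argument of this step is standard, compare \cite{Mat}. By Frostman's lemma, $K_1$ carries a measure $\mu_0$ of mass at least $c$, with $\mu_0(\cB_t(z))\le t$ for all $z$ and $t$. Let $\mu$ be the convolution of $\mu_0$ with the normalized area measure of $B_\rho$. It is supported on $S$, has the same mass, and satisfies
\[
\mu(\cB_t(z))\le\min\big\{t^2/\rho,\ t,\ 1\big\}.
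\]
Consequently, for every $x$ we have
\[
\int\frac{d\mu(y)}{|x-y|}=\int_0^\infty\frac{\mu(B_t(x))}{t^2}\,dt\le2+\log\frac1\rho .
\]
If $|x-y|$ is the longest side of the triangle with vertices $x,y,z$, then $R(x,y,z)\ge|x-y|/2$ and $z\in\cB_{|x-y|}(x)$. By symmetry, we get
\[
\mathrm{curv}(\mu)\le12\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}\le12\left(2+\log\frac1\rho\right)\mu(S).
\]
Then (B1) gives $\gamma(S)\ge c/\sqrt{1+\log k}$.

\smallskip\noindent
{\it Step 3: back to the complement.} Let $f$ be extremal for $S$, extended by zero on $S$. Let $\psi$ be a standard radial mollifier supported in $B_\rho$. The function $f*\psi$ is bounded by $1$ and, by the mean value property, it equals $f$ at distance larger than $2\,\rho$ from $K_1$. Thus $g=\dbar(f*\psi)$ is supported in the closed $2\rho$-neighborhood of $K_1$, and $|g|\le C/\rho$. By Liouville's theorem, $f*\psi=\mathcal{T}g$.

Take a grid of size $\rho$. If a square $Q$ meets the support of $g$, then $a_Q$ lies within distance $3\,\rho$ of some $x\in K_1$. Hence $\cB_{\rho/3}(x)\subset\cB_{4\rho}(a_Q)$. By \eqref{local}, Lemma \ref{lm:vit} applies with $\Sigma=\C\setminus\Omega$. It gives a function $w$ with
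\[
|w|\le C,\qquad w(\infty)=0,\qquad w'(\infty)=f'(\infty)=\gamma(S),
\]
which is holomorphic outside a compact subset of $\cB_{1+7\rho}\setminus\Omega\subseteq\cB_3\setminus\Omega$. Therefore $\gamma(\cB_3\setminus\Omega)\ge c\,\gamma(S)$. Together with Step 2, this proves \eqref{goal}.

\section{Proof of Theorem \ref{teo:opt}}\label{sec:7}

\subsection{Proof of point (1)}
As in \cite[Section 6]{BB}, we perforate a large set along a lattice. Choose $k-1$ distinct points in $B_{\sqrt k}$. For $k\ge9$ we require them to include all the points of $4\,\mathbb{Z}^2\cap B_{\sqrt k}$. This is possible, because there are at most $(\sqrt k/2+1)^2\le k-1$ such points.

Let $\Omega_k$ be obtained from $B_{\sqrt k}$ by removing small disjoint closed disks centered at the chosen points and contained in $B_{\sqrt k}$. We take their total perimeter and total area to be at most $1$. Then $r_{\Omega_k}\le2\,\sqrt2$ for every $k$. Proposition \ref{prop:test} with a constant function gives
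\[
E(\Omega_k)\le\frac{\mathcal{H}^1(\partial\Omega_k)}{|\Omega_k|}\le\frac{2\,\pi\,\sqrt k+1}{\pi\,k-1}\le\frac{C}{\sqrt k}.
\]

\subsection{Proof of point (2)}
In view of the upper bound in \eqref{DCh}, only large values of $k$ need to be considered.

\smallskip\noindent
{\it Step 1: construction of the set.} Let $n=\lfloor(\log k)/2\rfloor$ and $T=\varepsilon\,\sqrt n$, where $\varepsilon\in(0,1)$ is a universal constant to be chosen. Let $\mathcal{C}'_n$ be the union of the $4^n$ closed disks inscribed in the squares of $\mathcal{C}_n$.

We remove from $B_T$ the set $2\,m+\mathcal{C}'_n$, for every $m\in\mathbb{Z}^2$ such that $2\,m+[0,1]^2\subset B_T$. There are at most $\pi\,T^2$ such $m$. For large $k$, we have thus removed at most $\pi\,n\,4^n\le k-1$ disjoint disks. We remove further disjoint closed disks from what is left, with sum of radii at most $T^2/\sqrt n$, until their total number is $k-1$. The resulting set is $\Theta_k$.

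\smallskip\noindent
{\it Step 2: the gap is small.} By (B2) and (B4),
\[
\gamma\big(\cB_{T/2}\setminus\Theta_k\big)\le C\,\frac{T^2}{\sqrt n}=C\,\varepsilon\,T\le\frac T4,
\]
provided $\varepsilon$ is small enough. Hence $R_{1/2}(\Theta_k)\ge T/2$, and Theorem \ref{teo:main} gives $E(\Theta_k)\le C/\sqrt{\log k}$.

\smallskip\noindent
{\it Step 3: a large projection.} Let $\Pi$ be the orthogonal projection on the line spanned by $(1,2)$. The lower left corners of the squares of $\mathcal{C}_n$ are the points
\[
(x_1,x_2)=3\sum_{j=1}^n4^{-j}\,(e_j,e_j'),\qquad\mbox{with }e_j,e_j'\in\{0,1\}.
\]
At these points $x_1+2\,x_2$ takes $4^n$ distinct values, with spacing $3\cdot4^{-n}$. The projections of the centers of the disks of $\mathcal{C}'_n$ are therefore at least $3\cdot4^{-n}/\sqrt5$ apart. This exceeds their diameter $4^{-n}$, so $\mathcal{H}^1(\Pi(\mathcal{C}_n'))=1$.

Take a grid of size $10$ with sides parallel and orthogonal to $(1,2)$. We claim that each of its squares satisfies
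\begin{equation}\label{proj}
\mathcal{H}^1\big(\Pi(Q\setminus\Theta_k)\big)\ge1 .
\end{equation}
Let $Q'$ be the concentric square of side $6$. It contains a square $2\,m+[0,1]^2$. If $Q'\subset B_T$, then $2\,m+\mathcal{C}_n'$ has been removed and \eqref{proj} holds. Otherwise there is $x\in Q'\setminus B_T$, and $Q\setminus\Theta_k$ contains the unit disk centered at $x+x/|x|$. This proves the claim.

\smallskip\noindent
{\it Step 4: the Cheeger constant is large.} We use the dimensional reduction of \cite{Ta,BB}. Let $F\in C^\infty_0(\Theta_k;\mathbb{R})$ and let $Q$ be a square of the grid. We call $Q_*$ the union of the segments $Q\cap\Pi^{-1}(p)$, with $p\in\Pi(Q\setminus\Theta_k)$. By \eqref{proj}, we have $|Q_*|\ge10$. Since $F$ has a zero on each of these segments,
\[
\int_{Q_*}|F|\,dA\le10\int_Q|\nabla F|\,dA .
\]
Let $F_Q$ be the average of $F$ on $Q$. The Poincar\'e--Wirtinger inequality gives $\|F-F_Q\|_{L^1(Q)}\le C\,\|\nabla F\|_{L^1(Q)}$. Moreover,
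\[
|Q_*|\,|F_Q|\le\|F\|_{L^1(Q_*)}+\|F-F_Q\|_{L^1(Q)}.
\]
These estimates imply $\|F\|_{L^1(Q)}\le C\,\|\nabla F\|_{L^1(Q)}$. Summing over the grid, we get $h(\Theta_k)\ge c$. Together with Step 2, this concludes the proof.

\appendix

\section{Smooth truncations and self-adjointness}\label{app:A}

\begin{lemma}\label{lm:trunc}
Let $\Omega$ be a smooth open set and let $B'\Subset B$ be concentric open disks. There are a smooth open set $\Omega'\subseteq B\cap\Omega$ and a set $K\subset B\setminus\Omega$, which is the closure of a smooth open set, such that
\[
\Omega'\cap B'=\Omega\cap B'\qquad\mbox{and}\qquad K\cap B'=B'\setminus\Omega .
\]
These sets may be empty.
\end{lemma}
\begin{proof}
Write $\Omega=\{\varrho<0\}$. Let $\chi\ge0$ be a smooth bounded function which vanishes exactly on $\overline{B'}$ and equals $1$ outside $B$. By Sard's theorem, there is $t>\sup|\varrho|$ which is a regular value of both $\varrho/\chi$ and $-\varrho/\chi$ on $\C\setminus\overline{B'}$. Since $\nabla\chi=0$ on $\overline{B'}$, zero is a regular value of $\varrho\pm t\,\chi$ on the whole plane. We take $\Omega'=\{\varrho+t\,\chi<0\}$ and $K=\{\varrho-t\,\chi\ge0\}$.
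\end{proof}

If $\Omega$ is bounded and smooth, $D$ is self-adjoint on $\cD(\Omega)$ by \cite{BFSV1}, applied on each of the finitely many components. The graph norm is then equivalent to the $H^1$ norm, by the open mapping theorem. The general case follows by the usual cut-off argument.

\begin{lemma}\label{lm:sa}
For every smooth open set $\Omega$, the operator $D$ is essentially self-adjoint on $\cD(\Omega)$. For every real $\psi\in C^\infty_0(\C)$, multiplication by $\psi$ is compact from the domain of $D_\Omega$ to $L^2(\Omega;\C^2)$.
\end{lemma}
\begin{proof}
Integration by parts shows that $D$ is symmetric. Let $u$ be in the domain of its adjoint $D^*$. Choose $B'$ containing the support of $\psi$, and $\Omega'$ as in Lemma \ref{lm:trunc}. For $v\in\cD(\Omega')$ we have $\psi\,v\in\cD(\Omega)$, and the commutator $[D,\psi]$ has norm at most $\|\nabla\psi\|_{L^\infty}$. Hence
\[
|\langle\psi\,u,Dv\rangle|\le\big(\|\psi\|_{L^\infty}\,\|D^*u\|+\|\nabla\psi\|_{L^\infty}\,\|u\|\big)\,\|v\|_{L^2(\Omega')} .
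\]
By self-adjointness on $\Omega'$, we get $\psi\,u\in\cD(\Omega')$, with $H^1$ norm controlled by $\|u\|+\|D^*u\|$. Rellich's theorem gives the compactness statement.

We also have $\psi\,u\in\cD(\Omega)$ and $D(\psi\,u)=\psi\,D^*u+[D,\psi]\,u$. Taking $\psi=\psi_0(\cdot/T)$, with $\psi_0=1$ near the origin, we see that $\psi\,u\to u$ in the graph norm as $T\to\infty$. Thus $D^*$ is the closure of $D$.
\end{proof}

\end{document}
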